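\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{babel}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{corollary}{\begin{lemma1}{\bf Corollary.}}{\end{lemma1}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\upX}{\tilde{X}}
\newcommand{\barX}{\overline{X}}
\newcommand{\barY}{\overline{Y}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
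\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hplus}{($\mbox{H}^+$)}

\title{Universal covers with a non-K\"ahler compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler threefold with infinite fundamental group whose universal cover is Zariski open in an arbitrary compact complex manifold. We prove that a finite \'etale cover of $X$ is a fibre bundle over a torus with simply connected fibre. This was known when the compactification is K\"ahler. For projective manifolds of any dimension with free abelian fundamental group, the same conclusion holds if the irregularity is one, and more generally if the Albanese fibres have bounded volume in the compactification. The main tool is a growth estimate for moduli in degenerations with a non-K\"ahler central fibre.
\end{abstract}

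\maketitle

\section{Introduction}

\subsection{Main results}

If a compact K\"ahler manifold is a fibre bundle over a torus with simply connected fibre $F$, its universal cover is $F\times\C^q$ and can be compactified. Claudon and H\"oring asked to what extent the converse holds, and introduced the following condition.

\medskip

\noindent{\bf Hypothesis (H).} {\em The compact K\"ahler manifold $X$ has infinite fundamental group, and its universal cover $\upX$ is Zariski open in a compact complex manifold $\barX$. If $\barX$ can be chosen K\"ahler, we speak of {\bf Hypothesis \Hplus}.}

\begin{theorem}\cite[Thm.1.4]{CH10}\label{theoremCH}
If a compact K\"ahler threefold satisfies \Hplus, then it has a finite \'etale cover whose Albanese map is locally trivial with simply connected fibre.
\end{theorem}

The problem under \Hplus\ is by now well understood in every dimension. Projective varieties with quasi-projective universal cover were described in \cite{CHK13}, assuming abundance; see also \cite{KP12} and the recent preprint \cite{OA26b}. Theorem \ref{theoremCH} holds in any dimension if $\pi_1(X)$ is almost abelian \cite[Thm.1.5]{CH13}. By \cite[Prop.1.4]{CH13} this property of $\pi_1(X)$ follows, even under (H), from Campana's abelianity conjecture, of which a proof is given in the preprint \cite{OA26a}. We do not use these two preprints.

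The proofs of local triviality in \cite{CH10,CHK13,CH13} rest on the compactness of the components of the cycle space of $\barX$. The statement under (H) alone is Conjecture 1.1 of \cite{CH13}. Our first result proves it in dimension three.

\begin{theorem}\label{theoremmain}
Let $X$ be a compact K\"ahler threefold satisfying (H). After a finite \'etale cover, the Albanese map of $X$ is locally trivial, its fibre $F$ is simply connected, $\kappa(F)=\kappa(X)$, and
$$\upX\simeq F\times\C^{q(X)}.$$
\end{theorem}

For projective manifolds of any dimension we show that only one family of cycles has to be controlled, namely the fibres themselves. Volumes are computed with any hermitian metric on $\barX$.

\begin{theorem}\label{theoremprojective}
Let $X$ be a projective manifold satisfying (H), with free abelian fundamental group. Let $\alpha:X\to A$ be its Albanese map and $\tilde\alpha:\upX\to\C^{q(X)}$ its lift. The following are equivalent:
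\begin{enumerate}[(1)]
\item the fibres of $\tilde\alpha$ have bounded volume in some compactification $\barX$;
\item $\alpha$ is locally trivial with simply connected fibre $F$, and $\upX\simeq F\times\C^{q(X)}$;
\item $X$ satisfies \Hplus.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corollaryirregularity}
Let $X$ be a projective manifold satisfying (H), with free abelian fundamental group. If $q(X)=1$ or $q(X)\geq\dim X-1$, then its Albanese map is locally trivial with simply connected fibre.
\end{corollary}

The substance of the corollary is the case $q(X)=1$, which cannot be obtained from the topology of $\upX$. For instance, let $E$ be an elliptic curve on a K3 surface $S$, and blow up $S\times E$ along the diagonal copy of $E$. The universal cover is diffeomorphic to a product, but the Albanese map is not locally trivial. There are even fibrations over an elliptic curve which are not differentiable bundles although $\upX$ has finite homotopy type \cite{CKSW26}.

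Theorem \ref{theoremprojective} is deduced from a local statement. It says that the moduli of polarised manifolds have order of growth zero in any degeneration.

\begin{theorem}\label{theoremgrowth}
Let $f:V\to\Delta$ be a proper surjective holomorphic map from a connected complex manifold to a disc. Suppose that $f$ is smooth over $\Delta^*$, with connected fibres $F_t$ such that $b_1(F_t)=0$. Let $L$ be a line bundle on $V^*=f^{-1}(\Delta^*)$ which is very ample on the fibres, with $h^0(F_t,L)=N+1$ constant. After a base change $t\mapsto t^d$ and shrinking $\Delta$, the following holds.

For every $t_0\in\Delta^*$ there are $s_0,\dots,s_N\in H^0(V^*,L)$ which form a basis of $H^0(F_t,L)$ for $t$ outside a discrete subset of $\Delta^*$ not containing $t_0$. For these $t$, the Pl\"ucker coordinates of the Hilbert point of $F_t\subset\PP^N$ are given by holomorphic functions $\phi$ on $\Delta^*$ satisfying
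$$\log|\phi(t)|\leq C\,\bigl|\log|t|\bigr|^{C}$$
for some constant $C$.
\end{theorem}

\subsection{Outline of the paper}

Section \ref{sectionbasic} collects the consequences of (H) which are topological or come from coherence. They settle the case $q(X)\geq\dim X-1$. When $q(X)=1$ they show that $\barX$ fibres over $\PP^1$, and that all the fibres except possibly the one at infinity are smooth.

The difficulty lies in this last fibre, as the following familiar construction shows. Blow up $\PP^1\times\Delta$ at a point of the central fibre, take the $\C^*$-bundle associated with the exceptional curve, and divide it by $2^\Z$. This gives a degeneration of $\PP^1\times E$, where $E=\C^*/2^\Z$, to a union of two Hopf surfaces. The curves $\PP^1\times\{e\}$ have unbounded area and have no limit cycle. So even curves on surfaces escape the methods based on cycle spaces.

In Section \ref{sectiondegenerations} we replace compactness by growth estimates. The obstruction to finding local potentials with slowly growing differences for a positive $(1,1)$-form is a torsion element of $R^2f_*\sO_V$. For smooth families this is the possible jump of $h^{0,1}$ met in Popovici's work on limits of projective manifolds \cite{Pop13}. We remove it by approaching the central fibre along two rays on which its leading term has opposite signs. Theorem \ref{theoremgrowth} then follows from a quantitative version of the Cartan--Serre finiteness argument, based on Fredholm determinants.

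Section \ref{sectionproofs} contains the proofs of the global results. A non-constant function of the moduli of the Albanese fibres would be an abelian function, so it would have order at least two along suitable discs at infinity. For non-algebraic threefolds, where there is no Hilbert scheme, we integrate the potentials against a holomorphic two-form and its conjugate.

We do not claim the conjecture of \cite{CH13} in general. When $2\leq q(X)\leq\dim X-2$ we need the bound on the volumes, and in dimension at least four our main argument requires $X$ to be projective.

\section{Notation and basic results}\label{sectionbasic}

In this section $X$ is a compact K\"ahler manifold of dimension $n$ satisfying (H), with K\"ahler form $\omega$ and free abelian fundamental group. The Albanese map $\alpha:X\to A=\C^q/\Lambda$ induces an isomorphism on fundamental groups, and it is surjective with connected fibres \cite[Cor.2.11]{CH10}. Its lift $\tilde\alpha:\upX\to\C^q$ is proper. We put $k=n-q$.

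Recall that a Zariski open subset of a compact complex space has the homotopy type of a finite complex. The first two lemmas use nothing else; arguments of this kind go back to \cite{KP12}.

\begin{lemma}\label{lemmainvariant}
Let $Z\subset\C^q$ be a non-empty $\Lambda$-invariant analytic subset which is Zariski open in a compact complex space. Then $Z=\C^q$.
\end{lemma}

\begin{proof}
Let $j$ be maximal with $H^j(Z,\C)\neq0$. This space is finite dimensional, so there is a character $\chi$ of $\Lambda$ such that $H^j(Z,\C)\otimes\chi$ has non-zero coinvariants. Then
$$H^{2q+j}(Z/\Lambda,\chi)=H^{2q}\bigl(\Lambda,H^j(Z,\C)\otimes\chi\bigr)\neq0,$$
so $\dim Z\geq q$.
\end{proof}

\begin{lemma}\label{lemmafibres}
The space $\upX$ is a Poincar\'e complex of dimension $2k$. Every fibre of $\tilde\alpha$ is irreducible and generically reduced of dimension $k$, and its class generates $H_{2k}(\upX,\Z)\simeq\Z$.
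\end{lemma}

\begin{proof}
The homotopy fibre of $\alpha$ is $\upX$. In a fibration of finite complexes whose total space satisfies Poincar\'e duality, so do the base and the fibre, and the dimensions add up \cite{Got79}. This gives the first assertion. Compact subvarieties of $\upX$ have non-zero homology class, so they have dimension at most $k$. Thus the fibres form an analytic family of $k$-cycles.

By the Serre spectral sequence, $H^{2n}(X)=H^{2q}(A,H^{2k}(\upX))$. Hence the volume $\int_X\omega^k\wedge\alpha^*[\mathrm{pt}]$ of a fibre is, up to sign, the value of $\omega^k$ on a generator of $H_{2k}(\upX,\Z)$. So the class of a fibre is a generator. Each component of a fibre represents a positive multiple of this class, and the lemma follows.
\end{proof}

\begin{corollary}\label{corollarylarge}
If $q=n$, then $\alpha$ is an isomorphism. If $q=n-1$, then $\alpha$ is a $\PP^1$-bundle.
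\end{corollary}

\begin{proof}
If $q=n$, then $\alpha$ is bijective. Suppose that $q=n-1$. Then $\upX$ has the cohomology of $S^2$, and the Leray--Hirsch theorem gives
$$H^n(X,\C)=\alpha^*H^n(A,\C)\oplus\omega\wedge\alpha^*H^{n-2}(A,\C).$$
Hence $H^0(X,K_X)=0$, and the same holds for every finite \'etale cover of $X$.

By \cite[Thm.A]{PPS17}, the sheaf $\alpha_*K_X$ is a direct sum of pull-backs of $M$-regular sheaves with projective support on quotient tori, twisted by torsion line bundles. A non-zero $M$-regular sheaf has a non-zero section, so $\alpha_*K_X=0$. The fibres of the flat map $\alpha$ are therefore integral curves of arithmetic genus zero.
\end{proof}

We say that $\tilde\alpha$ \emph{extends} if it is the restriction of a holomorphic map $\bar\alpha:\barX\to\barY$ between compact manifolds which contain $\upX$ and $\C^q$ as Zariski open sets.

\begin{lemma}\label{lemmaextends}
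If $q=1$, the fibres of $\tilde\alpha$ have bounded volume in every compactification. For any $q$, if they have bounded volume in some compactification, then $\tilde\alpha$ extends.
\end{lemma}

\begin{proof}
If $q=1$, the proper function $\tilde\alpha$ tends to infinity along $\barX\setminus\upX$. By Riemann's extension theorem it defines a holomorphic map $\barX\to\PP^1$. The fibres of this map form a compact family of cycles.

Let $q$ be arbitrary. By Lemma \ref{lemmafibres} the only compact effective cycles in $\upX$ homologous to a fibre are the fibres. So they form a connected component of the cycle space of $\upX$, which is Zariski open in the cycle space of $\barX$. The closure of this component is an irreducible analytic set, and it is compact by Bishop's theorem if the volumes are bounded. Its normalisation contains $\C^q$ as a Zariski open set. It remains to desingularise this normalisation and the universal family over it.
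\end{proof}

\begin{lemma}\label{lemmasmooth}
Suppose that $\tilde\alpha$ extends. Then $\alpha$ is smooth with simply connected fibres, and the image $\sK$ of $\alpha_*T_X\to T_A$ is a subbundle.
\end{lemma}

\begin{proof}
The critical values of $\bar\alpha$ form a proper analytic subset of $\barY$. So does the locus where the cokernel of $\bar\alpha_*T_{\barX}\to T_{\barY}$ is not locally free. The traces of these sets on $\C^q$ are $\Lambda$-invariant, hence empty by Lemma \ref{lemmainvariant}. The fibres are simply connected by the homotopy sequence of $\alpha$.
\end{proof}

\section{Degenerations with a non-K\"ahler central fibre}\label{sectiondegenerations}

In this section $f:V\to\Delta$ is a proper map from a connected manifold of dimension $k+1$. It is smooth over $\Delta^*$, with connected K\"ahler fibres $F_t$ such that $b_1(F_t)=0$. By semistable reduction \cite{KKMS73}, which changes $V^*$ only by a base change $t\mapsto t^d$, we can assume that
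$$D=f^*(0)=\sum_{a\in I}D_a$$
is reduced with simple normal crossings. We shrink $\Delta$ so that $V$ retracts onto $D$ and $\ell:=-\log|t|\geq1$.

We have $H^1(V^*,\sO)=0$, and $H^1(V^*,\C)$ is spanned by $dt/t$. The residue sequence
$$0\to H^1(V,\C)\to H^1(V^*,\C)\to\C^I\to H^2(V,\C)$$
then shows that
\begin{equation}\label{eqtopology}
\begin{gathered}
H^1(D,\C)=0,\\
\textstyle\sum_a c_a\,c_1(\sO(D_a))=0\text{ in }H^2(D,\C)\ \Longrightarrow\ c_a\text{ is independent of }a.
\end{gathered}
\end{equation}

Fix finitely many coordinate polydiscs $P_i\subset V$ of radius $3$, on which
$$t=\varepsilon_i\,x_1\cdots x_r$$
with $\varepsilon_i$ a constant and $r\geq1$ depending on $i$. We write $P_i(\rho)$ for the polydisc of radius $\rho$ and $P_i^*=P_i\setminus D$. We require that the $P_i(1/2)$ cover $D$ and that the hyperplanes $x_p=0$, $p\leq r$, lie in distinct components of $D$. All estimates below concern small $t$. On $P_i$ we put, for $p\leq r$,
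$$\lambda_p=\frac{dx_p}{x_p},\qquad \Sigma_{i,p}(t)=\{x\in F_t\cap P_i\ :\ |x_l|=1\text{ for all }l\neq p\},$$
and
$$\chi_i=\sum_{p\leq r}(\log|x_p|)^2+\sum_{l>r}|x_l|^2=O(\ell^2).$$
As $t\to0$, the torus $\Sigma_{i,p}(t)$ tends to a torus in the smooth locus of $D$. We say that it \emph{belongs} to the component containing the limit.

A function or form defined outside $D$ is \emph{moderate} if, locally along $D$, its coefficients in the frame given by the $\lambda_p$ ($p\leq r$), the $dx_l$ ($l>r$) and their conjugates are $O(\ell^C)$ for some $C$. This does not depend on the coordinates. A function with moderate differential is moderate, as one sees by integrating along paths on which the $|x_p|$ increase.

\subsection{Potentials of positive forms}

\begin{lemma}\label{lemmatworays}
Let $h_{ij}$ be holomorphic functions on $P_i\cap P_j$ whose restrictions to $D$ form a cocycle. Suppose that for each of the two signs there are a sequence $t\to0$ and continuous plurisubharmonic (psh) functions $\psi_i$ on $F_t\cap P_i$ such that
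$$\psi_i-\psi_j=\pm\re h_{ij}+o(1)$$
uniformly on $F_t\cap P_i(2)\cap P_j(2)$. Then the class of $(h_{ij})$ in $H^1(D,\sO_D)$ is zero.
\end{lemma}

\begin{proof}
Choose equations $x_{i,a}$ of $D_a$ on $P_i$ with $\prod_ax_{i,a}=t$, each being $1$ or a constant multiple of a coordinate. For $c\in\R^I$ put
$$g_{ij}(c)=\sum_ac_a\log|x_{i,a}/x_{j,a}|.$$
This function is pluriharmonic on $P_i\cap P_j$, and it is zero if $c$ is constant.

\emph{Step 1. Suppose that for every $a$ there are psh functions $w_{i,a}\not\equiv-\infty$ on $D_a\cap P_i(2)$ with $w_{i,a}=w_{j,a}+g_{ij}(c)$. Then $c$ and the $w_{i,a}$ are constant.}

Take $a$ with $c_a$ maximal. The functions $w_{i,a}+\sum_{b\neq a}(c_a-c_b)\log|x_{i,b}|$ glue to a psh function on the compact manifold $D_a$, which must be constant. Hence $c_b=c_a$ whenever $D_b$ meets $D_a$. We conclude by the connectedness of $D$.

\emph{Step 2. For each sign there are $c^\pm\in\R^I$ and psh functions $w^\pm_{i,a}\not\equiv-\infty$ on $D_a\cap P_i(2)$ with}
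\begin{equation}\label{eqlimit}
w^\pm_{i,a}=w^\pm_{j,a}\pm\re h_{ij}+g_{ij}(c^\pm).
\end{equation}

Let $m_a$ be the largest of the numbers $\max_{\Sigma_{i,p}(t)}\psi_i$, taken over the tori belonging to $D_a$. Subtracting a common constant from the $\psi_i$, we can assume that $\min_am_a=0$. Put
$$c_a=\frac{m_a}{\ell},\qquad R=1+\max_ac_a,\qquad \psi_i'=\frac1R\Bigl(\psi_i+\sum_ac_a\log|x_{i,a}|\Bigr).$$
The $\psi_i'$ are psh, and their differences are bounded on $P_i(2)\cap P_j(2)$, uniformly in $t$. On a torus $\Sigma_{i,p}(t)$ belonging to $D_a$ we have $\psi_i'=(\psi_i-m_a)/R+O(1)$.

The maximum of $\psi_i'$ on the closure of $F_t\cap P_i(1)$ is attained on one of the $\Sigma_{i,p}(t)$. This follows from the maximum principle on the annuli $x_px_{p'}=\mathrm{const}$ and on the discs in the variables $x_l$, $l>r$. Hence the $\psi_i'$ are uniformly bounded above on $F_t\cap P_i(1)$, and therefore on $F_t\cap P_i(2)$. Moreover, for each $a$, one of them is bounded below at some point of a torus belonging to $D_a$.

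The set $D_a^0=D_a\setminus D_{\mathrm{sing}}$ is connected. By the compactness theorem for psh functions, a subsequence of the $\psi_i'$ converges in $L^1_{\mathrm{loc}}$ to psh functions $w_{i,a}\not\equiv-\infty$ on $D_a^0\cap P_i(2)$. These are bounded above, so they extend to $D_a\cap P_i(2)$. We can also assume that $1/R\to\epsilon$ and $c/R\to c'$. Then
$$w_{i,a}=w_{j,a}\pm\epsilon\re h_{ij}+g_{ij}(c').$$
If $\epsilon=0$, then $\min c'_a=0$ and $\max c'_a=1$, which contradicts Step 1. Dividing by $\epsilon$ gives \eqref{eqlimit}.

\emph{Step 3. Conclusion.} By Step 1 the functions $w^+_{i,a}+w^-_{i,a}$ are constant, so $w^+_{i,a}$ is pluriharmonic. On the compact manifold $D_a\cap D_b$ the difference $w^+_{i,a}-w^+_{i,b}$ does not depend on $i$, so it is locally constant. Consider the holomorphic functions on $D_a\cap P_i(2)$ which vanish at the origin and have real part $w^+_{i,a}-w^+_{i,a}(0)$. They agree on the double locus, so they glue to a holomorphic function $f_i$ on $D\cap P_i(2)$.

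By \eqref{eqlimit}, for any local choice of logarithms, the function
$$h_{ij}-f_i+f_j+\sum_ac^+_a\log(x_{i,a}/x_{j,a})$$
is locally constant on $D$. Taking the \v Cech coboundary on a refined cover gives $\sum c_a^+c_1(\sO(D_a))=0$ in $H^2(D,\C)$. By \eqref{eqtopology} the vector $c^+$ is constant. Thus $h_{ij}-f_i+f_j$ is locally constant, and the class of $(h_{ij})$ comes from $H^1(D,\C)=0$.
\end{proof}

\begin{proposition}\label{propositionpotentials}
Let $T$ be a smooth closed real $(1,1)$-form on $V^*$ which is semipositive on the fibres. Then on $P_i^*$ we can write
$$T=\theta_i+\ddbar\varphi_i,$$
where $\theta_i$ is a real linear combination of the forms $\re(\lambda_p\wedge\bar\lambda_{p'})$, $p<p'\leq r$, and the $\varphi_i$ are smooth real functions such that $\varphi_i-\varphi_j$ and $d(\varphi_i-\varphi_j)$ are moderate.
\end{proposition}

\begin{proof}
The Dolbeault resolution of $\Omega_V^\bullet(\log D)$ computes $H^*(V^*,\C)$. Let $\theta$ be a closed form in this complex which represents the class of $T$. The form $\theta^{0,2}$ defines a class
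$$e\in H^2(V,\sO_V)=H^0(\Delta,R^2f_*\sO_V)$$
which vanishes over $\Delta^*$. Let $m\geq0$ be minimal with $t^me=0$, and write $t^m\theta^{0,2}=\dbar b$ with $b$ a smooth $(0,1)$-form on $V$.

The sets $P_i$ and $P_i\cap P_j$ are Stein, so on them we can solve successively
$$\theta^{0,2}=\dbar b_i,\qquad b-t^mb_i=\dbar v_i,\qquad b_i-b_j=\dbar v_{ij}.$$
The functions $h_{ij}=v_i-v_j+t^mv_{ij}$ are holomorphic. Their coboundary is $t^m$ times the coboundary of $(v_{ij})$, which represents $\pm e$. So if $m\geq1$, they define a class in $H^1(D,\sO_D)$ whose image under the connecting map to $(R^2f_*\sO_V)_0$ is $\pm t^{m-1}e$. In particular this class is not zero.

On $P_i$ the closed form $\theta-db_i$ has no $(0,2)$-part. By the $\dbar$-lemma with values in $\Omega^1_V(\log D)$ and the logarithmic Poincar\'e lemma, it is the sum of a constant combination of the $\lambda_p\wedge\lambda_{p'}$ and the differential of a moderate $(1,0)$-form. The constants are real because $T$ has real periods. We also have
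$$\lambda_p\wedge\lambda_{p'}=-\re(\lambda_p\wedge\bar\lambda_{p'})+d\bigl(\log|x_p|\,\lambda_{p'}-\log|x_{p'}|\,\lambda_p\bigr).$$
Thus $\theta-db_i=\theta_i+d\gamma_i$, with $\theta_i$ as in the statement and $\gamma_i$ a moderate $(1,0)$-form.

On $V^*$ the exact form $T-\theta+d(t^{-m}b)$ has no $(0,2)$-part. Since $H^1(V^*,\sO)=0$, it equals $d\gamma$ with $\gamma$ of type $(1,0)$. As $b_i-t^{-m}b=-\dbar(t^{-m}v_i)$, we obtain
$$T-\theta_i=d\beta_i,\qquad\beta_i=\gamma+\gamma_i+\partial(t^{-m}v_i).$$
The form $d\beta_i$ is real, so $\im\beta_i$ is closed. After adding a real combination of the $\lambda_p$ to $\beta_i$ it is exact, say $\im\beta_i=-\frac12d\varphi_i$. Then $\beta_i=-\ii\partial\varphi_i$ and $T=\theta_i+\ddbar\varphi_i$.

The form $\beta_i-\beta_j-d(t^{-m}h_{ij})$ is moderate. After multiplying $h_{ij}$ by $2\sqrt{-1}$, we see that
$$\varphi_i-\varphi_j-\re(t^{-m}h_{ij})$$
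has moderate differential, hence is moderate. If $m=0$ we are done.

Suppose that $m\geq1$. For a large constant $C$ the functions $\psi_i=|t|^m(\varphi_i+C\chi_i)$ are psh on $F_t\cap P_i$. Along a ray on which $t^m=\pm|t|^m$ they satisfy $\psi_i-\psi_j=\pm\re h_{ij}+o(1)$. By Lemma \ref{lemmatworays} the class of $(h_{ij})$ is zero, a contradiction.
\end{proof}

\subsection{Line bundles}

A line bundle on $V^*$ need not be trivial on $P_i^*$. It is however a direct summand of a trivial bundle there, with controlled growth.

\begin{lemma}\label{lemmaframes}
Let $L$ be a hermitian line bundle on $V^*$ whose curvature is semipositive on the fibres. There are finitely many holomorphic sections $\sigma_{i\mu}$ of $L$ and $\sigma^*_{i\mu}$ of $L^{-1}$ on $P_i^*$ such that
$$\sum_\mu\sigma_{i\mu}^*\sigma_{i\mu}=1,\qquad\log|\sigma^*_{i\mu}\sigma_{j\nu}|\leq C\ell^C\ \text{ on }P_i(2)\cap P_j(2)\setminus D.$$
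\end{lemma}

\begin{proof}
We start with a model on $(\C^*)^2$. Put $\tau=1+(\log|x|)^2+(\log|y|)^2$ and $E=\C/2\pi\Z[\sqrt{-1}]$. As in Serre's classical example, consider the holomorphic maps
$$\pi_\pm:(\C^*)^2\to E,\qquad(x,y)\mapsto\log x\pm\ii\log y.$$
Let $\sD_\pm=\pi_\pm^*\sO_E(0)$, where line bundles on $E$ carry metrics with translation invariant curvature. The class $c_1(\sD_+)$ generates $H^2((\C^*)^2,\Z)$. Up to a common constant factor, the curvature of $\sD_\pm$ is
$$\ii\lambda_1\wedge\bar\lambda_1+\ii\lambda_2\wedge\bar\lambda_2\pm2\re(\lambda_1\wedge\bar\lambda_2).$$

We use the following remark, valid on $(\C^*)^2$ and on $P_i^*$. If the curvature of a hermitian line bundle is a constant combination of the $\ii\lambda_p\wedge\bar\lambda_p$, then the bundle has a holomorphic frame whose norm is the exponential of a quadratic polynomial in the $\log|x_p|$. Indeed, multiplying the metric by such an exponential makes it flat, and a unitary flat bundle has a frame of norm $\prod|x_p|^{a_p}$.

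The canonical sections of $\sO_E(0)$ and $\sO_E(\pi)$ have no common zero, and the two bundles differ by a flat one. By the remark, each $\sD_\pm$ has two sections $s_1^\pm,s_2^\pm$ with $\log(|s_1^\pm|+|s_2^\pm|)=O(\tau)$. The remark also trivialises $\sD_+\otimes\sD_-$. The four products $s_\mu^+s_\nu^-$ thus become holomorphic functions with $\log\sum|s^+_\mu s_\nu^-|=O(\tau)$.

Consider the ring of holomorphic functions on $(\C^*)^2$ bounded by $e^{C\tau}$ for some $C$. By H\"ormander's theorem \cite[Thm.1]{Hor67}, applied to the psh weight $\tau$, finitely many elements generate the unit ideal of this ring if the sum of their absolute values is at least $e^{-C\tau}$ for some $C$. Hence there are sections $s_\mu^*$ of $\sD_+^{-1}$, of norm at most $e^{C\tau}$, with $\sum s_\mu^*s_\mu^+=1$.

Now apply Proposition \ref{propositionpotentials} to the curvature form of the metric $h$ of $L$. On $P_i^*$ the metric $h_i=he^{\varphi_i}$ has curvature $\theta_i$. Let $L_i$ be the tensor product of integral powers of the bundles $(x_p,x_{p'})^*\sD_+$ which has the same Chern class as $L$ on $P_i^*$. The forms $\re(\lambda_p\wedge\bar\lambda_{p'})$ are independent in cohomology, so the remark applies to $L\otimes L_i^{-1}$. Taking tensor products of the sections found above, we obtain $\sigma_{i\mu}$ and $\sigma_{i\mu}^*$ with $\sum\sigma_{i\mu}^*\sigma_{i\mu}=1$ and with $h_i$-norms at most $e^{C\ell^2}$. The estimate follows because $\varphi_i-\varphi_j$ is moderate.
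\end{proof}

\subsection{Proof of Theorem \ref{theoremgrowth}}

We can assume that $f$ is as above. A hermitian metric on the vector bundle $f_*L$ induces a metric on $L$ with positive curvature on the fibres, so Lemma \ref{lemmaframes} applies. We call a holomorphic function on $\Delta^*$ with values in a Banach space \emph{slow} if its norm is at most $\exp(C\ell^C)$ for some $C$. The disc is shrunk finitely many times in Steps 1--3.

\emph{Step 1. A fixed Hilbert space.} Let $M_i$ be the set of $m\in\N^{k+1}$ with $m_p=0$ for some $p\leq r$. By Laurent expansion, a holomorphic function on $F_t\cap P_i(\rho)$ can be written uniquely as $\sum_{m\in M_i}a_mx^m$. If $\rho>1$ and $m_p=0$, then $a_m$ is the Fourier coefficient of index $m$ on the torus $\Sigma_{i,p}(t)$, parametrised by the $x_l$ with $l\neq p$.

Let $\sE$ be the Hilbert space of square summable families $a=(a_{i\mu m})$, $m\in M_i$. An element $a$ defines holomorphic functions $a_{i\mu}=\sum_ma_{i\mu m}x^m$ on $P_i(1)$, and sections
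$$s_i(a)=\sum_\mu a_{i\mu}\sigma_{i\mu}$$
of $L$ on $P_i(1)\setminus D$. Sending $s$ to the coefficients of the functions $\sigma^*_{i\mu}s$ embeds $H^0(F_t,L)$ in $\sE$. We denote the image by $W_t$.

\emph{Step 2. Equations for $W_t$.} Cover each compact set $D\cap\overline{P_i(1/2)}\cap\overline{P_j(1/2)}$ by finitely many small polydiscs $Q\Subset P_i(1)\cap P_j(1)$ on which $t$ is a constant times a product of distinct coordinates. For small $t$ they cover $F_t\cap P_i(1/2)\cap P_j(1/2)$, and each $Q\cap F_t$ is connected.

In each $Q$, choose a neighbourhood of a smooth point of $D$ of the form $B\times\Delta$, on which $f$ is the second projection. We call its horizontal sections $y:\Delta\to V$ \emph{test sections}. The linear forms
$$\xi(t):a\mapsto\bigl(a_{i\mu}-\sigma_{i\mu}^*s_j(a)\bigr)(y(t))$$
are slow, and they vanish on $W_t$. Conversely, suppose that they all vanish at $a$. By analytic continuation $a_{i\mu}=\sigma^*_{i\mu}s_j(a)$ on $F_t\cap P_i(1/2)\cap P_j(1/2)$. Then the $s_i(a)$ glue to a section on $F_t$, whose coefficient vector is $a$. So $W_t$ is the common kernel of the forms $\xi(t)$.

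\emph{Step 3. A trace class operator.} Divide each limit torus $\Sigma_{i,p}(0)$ into finitely many Borel sets, each relatively compact in some $P_j(1/2)$. Transport this partition to $\Sigma_{i,p}(t)$ by keeping the $x_l$, $l\neq p$, fixed. Each point then moves holomorphically with $t$ and stays in its polydisc $P_j(1/2)$.

For $a\in\sE$, consider the function on $\Sigma_{i,p}(t)$ which equals $\sigma_{i\mu}^*s_j(a)$ on the pieces attached to $P_j(1/2)$. Define $(K(t)a)_{i\mu m}$ as its Fourier coefficient of index $m$, where $p$ is the first index with $m_p=0$. The operator $K(t)$ depends holomorphically on $t\in\Delta^*$ and is the identity on $W_t$.

By Bessel's inequality, $K(t)$ maps the basis vector of index $(j,\nu,m)$ to a vector of norm at most $2^{-|m|}\exp(C\ell^C)$. There are $O(R^k)$ indices with $|m|\leq R$. So the singular values of $K(t)$ satisfy $\mathsf s_n\leq\exp(C\ell^C-cn^{1/k})$ with $c>0$. After enlarging $C$ we get
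\begin{equation}\label{eqsingular}
\prod_n(1+\mathsf s_n)\leq\exp(C\ell^C).
\end{equation}

\emph{Step 4. Slow sections.} Fix $t_0$. The operator $1-K(t_0)$ is Fredholm of index zero, and its kernel contains $W_{t_0}$, say with codimension $b$. Choose forms $\xi_1,\dots,\xi_b$ as in Step 2 which cut out $W_{t_0}$ in this kernel. Choose constant forms $\xi_{b+1},\dots,\xi_{b+N+1}$ restricting to a basis of $W_{t_0}^*$, and a basis $v_1,\dots,v_{b+N+1}$ of a complement of the image of $1-K(t_0)$. The operator
$$G(t)=1-K(t)+\sum_\nu v_\nu\,\xi_\nu(t)$$
is invertible at $t_0$. The singular values of $G(t)-1$ again satisfy \eqref{eqsingular}.

For a trace class operator $H$, both $|\det(1+H)|$ and $\|\det(1+H)\,(1+H)^{-1}\|$ are at most $\prod(1+\mathsf s_n(H))$, see \cite[Ch.IV.1 and Ch.V, Thm.5.1]{GK69}. Hence $\delta=\det G$ and $\delta G^{-1}$ are slow.

If $\delta(t)\neq0$, then $G(t)$ maps $W_t$ injectively into the span of $v_{b+1},\dots,v_{b+N+1}$. Both spaces have dimension $N+1$, so the slow vectors $\delta G^{-1}v_\nu$, $\nu>b$, form a basis of $W_t$. By continuity they lie in $W_t$ for all $t$. They define the sections $s_0,\dots,s_N$. For each test section $y$ in $P_i(1)$, the functions $(\sigma_{i\mu}^*s_\nu)(y(t))$ are slow.

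\emph{Step 5. The Hilbert point.} The Hilbert point of $F_t\subset\PP^N$ is the space $I_t$ of forms of a fixed large degree vanishing on $F_t$. Let $h$ be its codimension. The test sections fill an open subset of $F_{t_0}$. So we can choose $i,\mu$ and test sections $y_1,\dots,y_h$ such that $\sigma_{i\mu}^*$ does not vanish at the points $y_l(t_0)$, and these points impose independent conditions on the forms.

Evaluation of the forms at the vectors $\bigl((\sigma_{i\mu}^*s_\nu)(y_l(t))\bigr)_\nu$ is given by a matrix with $h$ rows and slow entries. It has rank $h$ at $t_0$, and its kernel is $I_t$ whenever the rank is $h$ and $\delta(t)\neq0$. Its maximal minors are the required Pl\"ucker coordinates. $\square$

\subsection{Two lemmas for the non-algebraic case}

Let $\eta$ be the $(1,1)$-form of a hermitian metric on $T_V(-\log D)$. On $P_i(2)$ it is comparable with $\ddbar\chi_i$, and $\int_{F_t}\eta^k=O(\ell^k)$.

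\begin{lemma}\label{lemmaharnack}
Let $T$ be as in Proposition \ref{propositionpotentials}. Near $D$ we have $T=\Theta+\ddbar u$, where $\Theta$ is moderate and $u$ is a smooth real function outside $D$ with
$$\int_{F_t}\bigl(\max_{F_t}u-u\bigr)\,\eta^k=O(\ell^C).$$
\end{lemma}

\begin{proof}
Let $(\rho_i)$ be a partition of unity near $D$ subordinate to the $P_i(1)$, and put $u=\sum\rho_i\varphi_i$. The forms $\ddbar(\varphi_i-\varphi_j)=\theta_j-\theta_i$ are moderate. So $\Theta=\theta_j-\ddbar\sum_i\rho_i(\varphi_i-\varphi_j)$ is moderate.

On $F_t\cap P_i(2)$ the function $u-\max_{F_t}u$ differs by $O(\ell^C)$ from a psh function $v\leq0$, namely $\varphi_i+C\chi_i$ minus a constant depending on $t$. We claim that
\begin{equation}\label{eqharnack}
\int_{F_t\cap P_i(1)}|v|\,\eta^k\leq C\ell^{k+1}|v(x)|\qquad\text{for all }x\in F_t\cap P_i(1).
\end{equation}

Let $m(y)$ be the mean value of $v$ on the torus $F_t\cap\{|x_l|=e^{y_l}\text{ for all }l\}$. This is a non-positive convex function of $y$, non-decreasing in $y_l$ for $l>r$. Apply the sub-mean value inequality on a polydisc of small fixed size around $x$, in the coordinates $\log x_p$ ($p<r$) and $x_l$ ($l>r$). Since $v\leq0$, this gives a point $y^0$ with $m(y^0)\geq Cv(x)$, with all $y_l^0\leq\log(3/2)$, and with equality for $l>r$. The domain of $m$ contains a ball of fixed radius around $y^0$. Convexity then gives $m(y)\geq C(1+|y-y^0|)\,v(x)$, and \eqref{eqharnack} follows by integration.

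Start with a chart $P_i(1)$ containing a maximum point of $u|_{F_t}$. There \eqref{eqharnack} gives the required bound. If $P_i(1)\cap P_j(1)$ meets $D$, its intersection with $F_t$ has $\eta$-volume bounded below. So it contains a point where $\max u-u=O(\ell^C)$, and \eqref{eqharnack} gives the bound on $P_j(1)$. As $D$ is connected, we reach all the charts in finitely many steps.
\end{proof}

\begin{lemma}\label{lemmalogform}
Suppose that $k=2$. Let $\sigma$ be a closed holomorphic two-form on $V^*$ such that $\int_{F_t}\sigma\wedge\bar\sigma$ is bounded. Then $\sigma\wedge dt$ extends to a section of $K_V$, and $\sigma$ extends to a section of $\Omega_V^2(\log D)$.
\end{lemma}

\begin{proof}
The form $\sigma\wedge dt$ is square integrable near $D$, so it extends. Write $\Omega^p_f=\Omega^p_{V/\Delta}(\log D)$. We have just shown that the image of $\sigma$ in $\Omega^2_f$ extends to $V$. Consider the exact sequence
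$$0\to\Omega_f^1\xrightarrow{\ \frac{dt}{t}\wedge\ }\Omega_V^2(\log D)\to\Omega^2_f\to0.$$
The obstruction to lifting this image is a section of $R^1f_*\Omega_f^1$ which vanishes over $\Delta^*$, so it is killed by a power of $t$. Lifts over $V^*$ are unique, because $H^0(F_t,\Omega^1)=0$. Hence $t^m\sigma$ is a logarithmic form for some $m\geq0$, which we take minimal.

If $m\geq1$, then $(t^m\sigma)|_D=\frac{dt}t\wedge\phi$ with $0\neq\phi\in H^0(D,\Omega_f^1|_D)$. The form $d(t^m\sigma)=mt^m\frac{dt}{t}\wedge\sigma$ vanishes on $D$ as a logarithmic form, so $d\phi=0$. Holomorphic functions on $D$ are constant, so $\phi$ defines a non-zero class in $\mathbb H^1(D,\Omega_f^\bullet|_D)$. This group is isomorphic to $H^1(F_t,\C)=0$ by \cite[2.16]{Ste76}, whose proof is a local computation and needs no K\"ahler assumption. So $m=0$.
\end{proof}

\section{Manifolds satisfying (H)}\label{sectionproofs}

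\subsection{Proof of Theorem \ref{theoremprojective}}

The implications $(2)\Rightarrow(3)\Rightarrow(1)$ are clear. Assume (1). By Lemma \ref{lemmaextends} we have an extension $\bar\alpha:\barX\to\barY$. By Lemma \ref{lemmasmooth} the map $\alpha$ is smooth with simply connected fibres, and $\sK\subset T_A$ is a subbundle. This subbundle is closed under brackets, and it is the kernel of the Kodaira--Spencer map $T_A\to R^1\alpha_*T_{X/A}$.

It suffices to show that $\sK=T_A$. Indeed, the flows of lifted vector fields then trivialise $\alpha$ locally. A fibre bundle with compact fibre over $\C^q$ is trivial by Grauert's theorem, see \cite[Thm.4.11]{CH10}.

\emph{Step 1. The moduli map.} Let $L$ be a very ample line bundle on $X$ without higher cohomology on the fibres. The frame bundle of $\alpha_*L$ maps to the Hilbert scheme of $\PP^N$. The closure of its image is an irreducible variety on which $GL_{N+1}$ acts. By Rosenlicht's theorem \cite{Ros56}, finitely many invariant rational functions $J_1,\dots,J_s$ are regular and separate the orbits on a dense invariant open subset. They induce a map
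$$j=(j_1,\dots,j_s):A^0\to\C^s$$
on a dense Zariski open set $A^0\subset A$. Its fibres are the isomorphism classes of the polarised fibres of $\alpha$.

Shrink $A^0$ so that $j$ has constant rank, and so that $R^1\alpha_*T_{X/A}$ is locally free and commutes with base change there. Then $\sK=\ker dj$ on $A^0$. Indeed, along a leaf of $\sK$ the fibres are isomorphic, and the polarisation is preserved because their Picard group is discrete. Conversely, $\alpha$ is locally trivial along the fibres of $j$ by the Fischer--Grauert theorem.

Let $B$ be the closure in $A$ of a component of a fibre of $j$. Both $B$ and its singular locus are unions of leaves of $\sK$, and $\dim B=\operatorname{rk}\sK$. So $B$ is a compact leaf. Its normal bundle is flat, hence $c_1(B)=0$. Thus its Gauss map is constant, and $B$ is a translate of an abelian subvariety. There are only countably many abelian subvarieties, so $\sK$ is the relative tangent bundle of a quotient $A\to A'$. The map $j$ then factors through a generically finite rational map on $A'$. In particular, every rational function on $A'$ is algebraic over $\C(j_1,\dots,j_s)$.

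\emph{Step 2. A disc at infinity.} Suppose that $\dim A'>0$. Choose a projective embedding of $A'$, with affine coordinate functions $g_1,\dots,g_M$. Shrink $A^0$ so that the $g_l$, and the coefficients of their minimal polynomials over $\C(j_1,\dots,j_s)$, are regular on it.

Let $z$ be a non-zero linear form on $\C^q$ which comes from the universal cover of $A'$. It does not extend holomorphically to the compact manifold $\barY$. By Hartogs' theorem, it fails to extend near some point where $\barY\setminus\C^q$ is a smooth divisor $\{t=0\}$. So its Laurent expansion in $t$ has a non-zero term of negative degree there. A general transversal disc $\nu:\Delta\to\barY$ therefore has the following properties: $\nu(\Delta^*)$ lies in $\C^q$, its image in $A$ meets $A^0$, and $z\circ\nu$ does not extend holomorphically to $0$.

Let $\nu':\Delta^*\to A'$ be the induced map. Let $a(\rho)$ be the area, counted with multiplicity, of the image under $\nu'$ of the annulus $\{\rho<|t|<\rho_0\}$. Parseval's formula for $d(z\circ\nu)$ gives
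\begin{equation}\label{eqarea}
a(\rho)\geq c\,\rho^{-2}
\end{equation}
for small $\rho$, with $c>0$.

\emph{Step 3. The contradiction.} The family $X\times_A\Delta^*$ extends to a proper family over $\Delta$: desingularise its closure in $\barX\times_{\barY}\Delta$. We apply Theorem \ref{theoremgrowth}, with $t_0$ lying over $A^0$. The base change preserves \eqref{eqarea}.

Each $J_l$ is a quotient of two homogeneous polynomials in the Pl\"ucker coordinates, whose denominator does not vanish at the Hilbert point of $F_{t_0}$. So $j_l\circ\nu$ is a quotient of two slow functions, and its Nevanlinna characteristic at the puncture is $O(|\log\rho|^C)$.

The meromorphic functions satisfying such a bound form a field. This field is algebraically closed in the field of all meromorphic functions on $\Delta^*$. Indeed, the characteristic of a root of a monic polynomial is at most the sum of the characteristics of the coefficients, up to $O(|\log\rho|)$. So the functions $g_l\circ\nu'$, and hence the map $\nu'$, have characteristic $O(|\log\rho|^C)$. This gives $a(\rho)=O(|\log\rho|^C)$, contradicting \eqref{eqarea}. Thus $A'$ is a point and $\sK=T_A$. $\square$

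\medskip

Corollary \ref{corollaryirregularity} follows from Theorem \ref{theoremprojective} and Lemma \ref{lemmaextends} if $q(X)=1$, and from Corollary \ref{corollarylarge} otherwise.

\subsection{Non-algebraic threefolds}

The first lemma does not involve (H). We use two results of Fujiki \cite{Fuj78}. For a non-uniruled compact K\"ahler manifold the group $\mathrm{Aut}^0$ is a torus, and it is trivial if in addition $b_1=0$.

\begin{lemma}\label{lemmastructure}
Let $\alpha:X\to E$ be a smooth map from a compact K\"ahler threefold onto an elliptic curve, whose fibres are simply connected with $p_g>0$. After a finite \'etale base change, $X$ is obtained from a product $S\times E$ by successive blow-ups along sections.
\end{lemma}

\begin{proof}
Suppose that some fibre contains a $(-1)$-curve, and choose one of minimal area among all the fibres. Its normal bundle in $X$ is $\sO\oplus\sO(-1)$, so its deformation space is \'etale over $E$. A limit cycle has a component of negative canonical degree. As $p_g>0$, this component is a $(-1)$-curve, and by minimality it is the whole cycle. Hence the deformations are parametrised by a finite \'etale cover of $E$.

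After a base change they form a $\PP^1$-bundle over $E$. By the Fujiki--Nakano criterion it can be blown down to a section of a smooth family over $E$. The new threefold is K\"ahler because the centre of the blow-up dominates $E$, see the claim in the proof of \cite[Prop.4.8]{CH10}. We are thus reduced to the case where all the fibres are minimal.

Every compact K\"ahler threefold has arbitrarily small projective deformations \cite{Lin}. On a small deformation of $X$ the non-zero holomorphic one-forms have no zeros, so the Albanese map is still a smooth family of minimal surfaces with $p_g>0$. A smooth projective family of minimal surfaces of non-negative Kodaira dimension over an elliptic curve becomes trivial after a finite \'etale base change \cite[Thm.0.1, Lemma 1.6]{OV01}. In particular its total space has a non-zero vector field. By semicontinuity, so does $X$.

The fibres have no non-zero vector fields. Hence $\mathrm{Aut}^0(X)$ is an elliptic curve which maps isogenously onto $E$. Base change by this isogeny turns $X$ into a product.
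\end{proof}

\begin{proposition}\label{propositionnonalgebraic}
In the situation of Lemma \ref{lemmastructure}, suppose that $X$ satisfies (H). Then $\alpha$ becomes trivial after a finite \'etale base change.
\end{proposition}

\begin{proof}
We make the base change of Lemma \ref{lemmastructure}. The blow-up of a product along a constant section is again a product. If the statement fails, there is thus a bimeromorphic morphism $(g,\alpha):X\to S\times E$, with $S$ a K\"ahler surface, which contracts a prime divisor $\Gamma$ onto the graph of a non-constant map $p:E\to S$.

Let $z$ be the coordinate on the universal cover of $E$. By the proof of Lemma \ref{lemmaextends}, it extends to a map $\barX\to\PP^1$. Let $f:V\to\Delta$ be a semistable model of this map near $\infty$, with $z=t^{-d}$. Let $T$ and $\sigma$ be the pull-backs to $V^*$, by $g$, of a K\"ahler form and of a non-zero holomorphic two-form on $S$. Both are closed, and $T\wedge\sigma=0$. We normalise $\sigma$ by $\int_{F_t}\sigma\wedge\bar\sigma=1$.

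By Lemma \ref{lemmalogform} the form $\sigma$ is logarithmic on $V$. Write $T=\Theta+\ddbar u$ as in Lemma \ref{lemmaharnack}, and put
$$\Phi(t)=\int_{F_t}u\,\sigma\wedge\bar\sigma.$$
Since $\sigma\wedge\bar\sigma\leq C\eta^2$ on $F_t$, that lemma gives
\begin{equation}\label{eqmax}
\max_{F_t}u\leq\Phi(t)+O(\ell^C).
\end{equation}
Since $T\wedge\sigma=0$, we also have
\begin{equation}\label{eqPhi}
\ddbar\Phi=-f_*(\Theta\wedge\sigma\wedge\bar\sigma)=O(\ell^C)\,\frac{\ii dt\wedge d\bar t}{|t|^2}.
\end{equation}

The form $\sigma\wedge dt$ is holomorphic on $V$. It vanishes on the preimage $\Gamma^*\subset V^*$ of $\Gamma$, because $\sigma\wedge dz$ is pulled back from $S\times E$. So the closure of $\Gamma^*$ is a union of components of a divisor on $V$. It meets $D$, because $\Gamma^*$ meets every $F_t$. Hence there is a holomorphic disc $\nu$ in $V$ with $f(\nu(s))=s^e$ for some $e\geq1$, and $\nu(s)\in\Gamma^*$ for $s\neq0$.

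Put $w(s)=u(\nu(s))-\Phi(s^e)$. By \eqref{eqmax} and \eqref{eqPhi},
$$w\leq C\bigl|\log|s|\bigr|^C,\qquad\ddbar w=\nu^*T+O\bigl(\bigl|\log|s|\bigr|^C\bigr)\frac{\ii ds\wedge d\bar s}{|s|^2}.$$
By Jensen's formula, the integral of $\nu^*T$ over $\{\rho<|s|<\rho_0\}$ is bounded by a power of $|\log\rho|$. On the other hand $g(\nu(s))=p(s^{-de}\bmod\Lambda)$, and $p$ is not constant. So this integral is at least $c\rho^{-2de}$ with $c>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theoremmain}}

Non-uniruled compact K\"ahler threefolds have minimal models \cite{HP16}. So $\pi_1(X)$ is almost abelian by \cite[Thm.1.3]{CH10}; see also \cite[Prop.1.4]{CH13} and the comments following it. After a finite \'etale cover we are in the situation of Section \ref{sectionbasic}, with $1\leq q\leq3$.

If $q\geq2$, the Albanese map is an isomorphism or a $\PP^1$-bundle by Corollary \ref{corollarylarge}. If $q=1$, it is smooth with simply connected fibres by Lemmas \ref{lemmaextends} and \ref{lemmasmooth}. When the fibres have $p_g>0$, we apply Proposition \ref{propositionnonalgebraic}. When $p_g=0$, the Leray spectral sequence gives $H^2(X,\sO_X)=0$. Then $X$ is projective and Corollary \ref{corollaryirregularity} applies.

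In every case $\alpha$ is locally trivial with simply connected fibre $F$, so $\upX\simeq F\times\C^q$ by \cite[Thm.4.11]{CH10}. If $F$ is a point or is uniruled, it is clear that $\kappa(F)=\kappa(X)$. Otherwise $F$ is a surface without non-zero vector fields, so the local lifts of $\partial/\partial z$ glue. As at the end of the proof of Lemma \ref{lemmastructure}, a finite \'etale cover of $X$ is then the product of $F$ and an elliptic curve. Thus $\kappa(F)=\kappa(X)$. $\square$

\end{document}
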